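\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
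\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\title[The Locus of Non-Free Lines]{The Fundamental Group of the Locus of Non-Free Lines on a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the fundamental group of the locus of non-free lines on every complex hypersurface of dimension \(n\ge4\) and degree \(3\le d\le n\), with arbitrary singularities. It has order two for a smooth cubic and is trivial in all other cases. The same holds for the \'etale fundamental group in every characteristic other than two, and in characteristic two this group is always trivial. We deduce that every smooth complex cubic of dimension at least four is determined by its variety of second-type lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

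Let \(V\) be a complex vector space of dimension \(n+2\), let \(X\subset\PP(V)\) be a hypersurface of degree \(d\ge3\), and let \(F(X)\subset\Gr(2,V)\) be its Fano scheme of lines. A line \(L\subset X\) is \emph{free} if \(X\) is smooth along \(L\) and \(N_{L/X}\) is globally generated. We write
\[
F_2(X)\subset F(X)
\]
for the closed locus of lines which are not free. No line is free when \(d>n\), so we assume \(d\le n\). For general \(X\), the loci of lines with given normal bundle have the expected dimension by Larson \cite{Larson}; for \(F_2(X)\) this is \(n-2\), whatever the degree.

On a smooth cubic, the non-free lines are the second-type lines of Clemens--Griffiths \cite[Section~6]{CG}. Their locus is a smooth surface for a general cubic fourfold by Amerik \cite{Amerik}, whereas for the Fermat fourfold it breaks into \(55\) components \cite{GK}. The Gauss map has two ramification points on each second-type line, and choosing one of them defines a double cover of \(F_2(X)\), due to Huybrechts \cite[Remark~6.4.9]{Huybrechts}. We call it the \emph{Gauss cover}. Gounelas \cite[Theorem~A]{Gounelas} recently proved that for a general cubic fourfold this is the universal cover, so that \(\pi_1(F_2(X))\simeq\ZZ/2\).

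In this paper we determine the fundamental group in every dimension \(n\ge4\) and every degree, with no hypothesis of generality or smoothness.

\begin{thmAlph}\label{thm:main}
Let \(n\ge4\) and \(3\le d\le n\), and let \(X\subset\PP^{n+1}\) be any complex hypersurface of degree \(d\). Then \(F_2(X)\) is connected, and
\[
\pi_1\bigl(F_2(X)\bigr)\simeq
\begin{cases}
\ZZ/2&\text{if \(X\) is a smooth cubic,}\\
1&\text{otherwise.}
\end{cases}
\]
In the first case the universal cover is the Gauss cover.
\end{thmAlph}

The bound \(n\ge4\) is optimal, as the group is infinite for every smooth cubic threefold (Remark~\ref{rem:sharp}). The special role of smooth cubics is explained by a Lefschetz theorem. Let \(\cU\) be the universal subbundle on \(\Gr(2,V)\), put \(B=\PP(\Sym^{d-1}\cU)\), and let \(\Sigma\subset B\) be the locus of \((d-1)\)-st powers. In Section~\ref{sec:preliminaries} we define a subscheme \(T(X)\subset B\) mapping onto \(F_2(X)\) with projective spaces as fibres. For a smooth cubic this map is an isomorphism.

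\begin{thmAlph}\label{thm:lefschetz}
Let \(X\) be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The pair \((B,T(X))\) is \(\min(n-2,\,2d-5)\)-connected.
\item If \(X\) is smooth, then \(T(X)\) misses \(\Sigma\), and the pair \((B\setminus\Sigma,T(X))\) is \((n-2)\)-connected.
\end{enumerate}
\end{thmAlph}

The fibres of \(B\setminus\Sigma\) over the Grassmannian are complements of a rational normal curve in \(\PP^{d-1}\). The group \(\ZZ/2\) is thus the fundamental group of the complement of a plane conic. Theorem~\ref{thm:main} also has a version over any algebraically closed field.

\begin{thmAlph}\label{thm:etale}
Let \(k\) be algebraically closed, let \(n\ge4\) and \(3\le d\le n\), and let \(X\subset\PP^{n+1}_k\) be any hypersurface of degree \(d\). Then \(F_2(X)\) is connected. Its \'etale fundamental group is \(\ZZ/2\) if \(X\) is a smooth cubic and \(\operatorname{char}k\ne2\), and is trivial otherwise.
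\end{thmAlph}

According to \cite{Gounelas}, forthcoming work of Hartlieb--Huybrechts uses the fundamental group to prove a Torelli theorem for \emph{general} cubic fourfolds. We have not seen their argument. Theorem~\ref{thm:main} yields such a statement for all smooth cubics of dimension at least four.

\begin{thmAlph}\label{thm:torelli}
Let \(X\) and \(X'\) be smooth complex cubics of dimension \(n\ge4\). Their second-type loci are reduced, and every isomorphism \(F_2(X)\simeq F_2(X')\) of abstract varieties is induced by a unique projective isomorphism \(X\simeq X'\).
\end{thmAlph}

For cubics we use the idea of \cite{Gounelas}, which is to embed the Gauss cover in \(X\times X\) as a linear section. We know of no such model when \(d\ge4\). Instead, \(T(X)\) is the zero locus of a section of a globally generated bundle on \(B\). This bundle is not ample, and the map defined by its sections has large fibres, so the homotopy Lefschetz theorems of Bott \cite{Bott} and Okonek \cite{Okonek} do not suffice. Following Sommese \cite{Sommese}, we pass to an affine bundle over the complement of \(T(X)\), and there we use the distance function of Andreotti--Frankel \cite{AF}. The theory of maps with large fibres \cite{GM,dCM} controls the homology of this affine bundle, but that does not determine \(\pi_1(T(X))\). The main point is that each component of the critical set is contracted by one of two natural maps from \(B\). Perturbing with that map gives the required bound on the Morse index in \(B\) itself. For Lefschetz theorems concerning \(F(X)\) rather than \(F_2(X)\), see Debarre--Manivel \cite{DM}.

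\subsection*{Notation}

Except in Section~\ref{sec:etale}, we work over \(\CC\). We assume \(n\ge4\) and \(3\le d\le n\) unless stated otherwise. Projective bundles parametrise one-dimensional subspaces. For \(\ell\in\Gr(2,V)\) we write \(U=U_\ell\subset V\) for the corresponding plane, and \(Q=V/U\). A pair of spaces is \emph{\(k\)-connected} if its relative homotopy vanishes in degrees at most \(k\).

\section{The non-free locus and the Gauss cover}\label{sec:preliminaries}

Let \(g\ne0\) be an equation of \(X\). We regard it as a linear form on \(\Sym^dV\), with \(g(u^d)=g(u)\), so that \(dg_u(v)=d\cdot g(u^{d-1}v)\). For \(\ell\in F(X)\), define
\[
\beta_\ell\colon\Sym^{d-1}U\longrightarrow Q^\vee,\qquad q\longmapsto\bigl(v\mapsto g(qv)\bigr).
\]
If \(X\) is smooth along \(L=\PP(U)\), the sequence
\[
0\longrightarrow N_{L/X}(-1)\longrightarrow Q\otimes\OO_L\longrightarrow\OO_L(d-1)\longrightarrow0
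\]
shows that \(\ker\beta_\ell\) is dual to \(H^1(N_{L/X}(-1))\). A point \([u]\in L\) is singular on \(X\) exactly when \(u^{d-1}\in\ker\beta_\ell\). Hence \(F_2(X)\) is the locus where \(\beta\) fails to be injective, and we give it the determinantal scheme structure.

Points of \(B\) are written \((\ell,q)\), with \(0\ne q\in\Sym^{d-1}U\) taken up to scalars. Consider the subbundle \(E\subset\Sym^dV\otimes\OO_B\) with fibres
\begin{equation}\label{eqn:E}
E_{(\ell,q)}=\Sym^dU+qV.
\end{equation}
We have \(\dim B=2n+d-1\) and \(\operatorname{rk}E=n+d+1\). Let \(T=T(X)\subset B\) be the zero scheme of the section \(g|_E\) of \(E^\vee\). Then
\[
T=\{(\ell,q)\mid \ell\in F(X),\ \beta_\ell(q)=0\},
\]
and \(T\cap\Sigma=\varnothing\) when \(X\) is smooth.

We will use the following case of Smale's theorem \cite{Smale}: \emph{a surjective morphism of connected complex projective varieties whose fibres are connected and simply connected induces an isomorphism on fundamental groups}. Here varieties may be reducible. The fibres of \(T\to F_2(X)\) are the spaces \(\PP(\ker\beta_\ell)\), so once \(T\) is known to be connected,
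\begin{equation}\label{eqn:T-F}
\pi_1(T)\simeq\pi_1\bigl(F_2(X)\bigr).
\end{equation}

Suppose now that \(d=3\), and put \(G(x,y,z)=g(xyz)\). As in \cite{Gounelas}, let
\[
Z=\{([x],[y])\mid g(x)=g(y)=0,\ G(x,y,-)=0\}\subset\PP(V)\times\PP(V),
\]
with the scheme structure given by these \(n+4\) equations. Let \(\iota\) be the involution exchanging the factors, and let \(\Delta\) be the diagonal. The fixed points of \(\iota\) on \(Z\) correspond to the singular points of \(X\).

\begin{lem}[cf.\ {\cite[Proposition~3.1]{Gounelas}}]\label{lem:gauss}
Let \(X\) be a smooth cubic. Then \(T\to F_2(X)\) is an isomorphism, and \(Z\to Z/\iota\simeq T\) is an \'etale double cover, equal to the Gauss cover.
\end{lem}
\begin{proof}
Every pencil of binary quadrics contains a square. So \(\beta\) has rank exactly two along \(F_2(X)\), which gives the first claim. The map
\[
(\PP(V)\times\PP(V))\setminus\Delta\longrightarrow B\setminus\Sigma,\qquad([x],[y])\longmapsto(\langle x,y\rangle,xy),
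\]
is the quotient by the free involution \(\iota\). The pullback of \(E\) has fibres \(\CC x^3\oplus\CC y^3\oplus xyV\), so the scheme-theoretic preimage of \(T\) is \(Z\). For \(([x],[y])\in Z\) we have
\begin{equation}\label{eqn:gauss}
G(sx+ty,sx+ty,-)=s^2G(x,x,-)+t^2G(y,y,-).
\end{equation}
By smoothness, the two linear forms on the right are independent. Thus the Gauss map on this line is ramified exactly at \([x]\) and \([y]\).
\end{proof}

\section{A Morse-theoretic criterion}\label{sec:morse}

We say that a morphism \(\nu\) from a smooth irreducible variety \(M\) to a smooth variety has \emph{defect at most} \(\delta\) if, for every \(j\), the locus \(\{\dim\ker d\nu\ge j\}\) has codimension at least \(j-\delta\) in \(M\).

Let \(A\) be a complex affine space with a Hermitian metric. For \(\nu\colon M\to A\) and \(a\in A\), let \(C_a\subset M\) be the critical set of \(|\nu-a|^2\). A \emph{general} \(a\) is one outside a semialgebraic subset with empty interior. A set of negative dimension is empty.

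\begin{lem}\label{lem:centre}
For general \(a\), the set \(C_a\) is closed and algebraic, and \(\nu(C_a)\) is finite. If \(P\subset M\) is a given locally closed subvariety on which \(\dim\ker d\nu\le j\), then
\[
\dim(C_a\cap P)\le j-\codim P
\]
for general \(a\). In particular \(\dim C_a\le\delta\) if \(\nu\) has defect at most \(\delta\).
\end{lem}
\begin{proof}
Let \(\cC\) be the variety of pairs \((m,\xi)\), where \(m\in M\) and \(\xi\) is a complex covector on \(A\) with \(\xi\circ d\nu_m=0\). Write \(\xi^\sharp\) for the vector corresponding to \(\xi\) under the metric. Then \(C_a\) is identified with the fibre over \(a\) of the semialgebraic map
\[
\cC\longrightarrow A,\qquad(m,\xi)\longmapsto\nu(m)-\xi^\sharp.
\]
By generic smoothness, \(M\) is a finite union of smooth subvarieties, each mapping submersively to a smooth subvariety of \(A\). The pairs \((\nu(m),\xi)\) therefore lie in a finite union of conormal bundles, each of dimension \(\dim A\). So for general \(a\) only finitely many pairs \((w,\xi)\) occur. Each contributes the algebraic set \(\{m\in\nu^{-1}(w)\mid\xi\circ d\nu_m=0\}\) to \(C_a\).

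The part of \(\cC\) over \(P\) has dimension at most \(\dim A+j-\codim P\). Its general fibre over \(A\) thus has real dimension at most \(2(j-\codim P)\).
\end{proof}

Now let \(Y\) be a smooth connected projective variety, let \(W\) be a Hermitian vector space, and let \(E\subset W\otimes\OO_Y\) be a subbundle of rank \(r\). For \(0\ne g\in W^\vee\), let \(Y_0\subset Y\) be the zero locus of \(g|_E\), and set
\begin{equation}\label{eqn:M}
A=\{w\in W\mid g(w)=1\},\qquad M=\{(y,w)\in Y\times A\mid w\in E_y\}.
\end{equation}
The projection \(\mu\colon M\to A\) is proper. The variety \(M\) is open in \(\PP(E)\), and is an affine bundle of rank \(r-1\) over \(Y\setminus Y_0\). Maps defined on \(Y\) are also regarded as maps on \(M\), and \(C_a\) refers to \(\mu\).

\begin{prop}\label{prop:morse}
Let \(\delta\ge0\). Suppose that, for general \(a\), each connected component of \(C_a\) is contracted to a point by some morphism \(\kappa\) from \(Y\) to a projective space such that \((\mu,\kappa)\) has defect at most \(\delta\) on \(M\). Then \((Y,Y_0)\) is \((\dim Y-r-\delta)\)-connected. In particular, \((Y,Y_0)\) is \((\dim Y-r)\)-connected if \(\mu\) has defect zero.
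\end{prop}
\begin{proof}
The last assertion follows from the first with \(\kappa\) constant, since \(C_a\) is then finite. We may assume that \(Y_0\ne Y\) and \(\delta\le\dim Y\). Put \(D=\dim M=\dim Y+r-1\).

Let \(\varphi_a(y)\) be the minimum of \(|\mu-a|^2\) on the fibre \(M_y\). This is a smooth proper function on \(Y\setminus Y_0\), and the minimum is attained along a smooth section \(\sigma_a\) of \(M\). For any smooth function \(h\) on \(Y\setminus Y_0\), the section \(\sigma_a\) identifies the critical set of \(\varphi_a+h\) with that of \(|\mu-a|^2+h\).

We first make the critical set small. Fix a general \(a_0\). The critical set of \(\varphi_{a_0}\) is compact, with finitely many connected components \(C_i\). Let \(\kappa_i\) contract \(C_i\) as in the hypothesis, and view \(\kappa_i\) near \(C_i\) as a map to an affine chart. Choose cutoff functions \(\chi_i\), equal to \(1\) near \(C_i\), with disjoint compact supports in these neighbourhoods. Put
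\[
\varphi'=\varphi_{a_0}+\sum_i\chi_i\cdot\bigl(\varphi_a-\varphi_{a_0}+\varepsilon|\kappa_i-a_i|^2\bigr),
\]
where the \(a_i\) lie in the unit balls of the charts. If \(\varepsilon>0\) is small and \(a\) is close to \(a_0\), every critical point of \(\varphi'\) lies in the interior of some \(\{\chi_i=1\}\). There \(\varphi'\) is the fibrewise minimum of
\[
|\mu-a|^2+\varepsilon|\kappa_i-a_i|^2.
\]
Fix \(\varepsilon\), choose \(a\) and the \(a_i\) general, and apply Lemma~\ref{lem:centre} to \((\mu,\sqrt\varepsilon\,\kappa_i)\) on the preimage of the chart. It follows that the compact critical set of \(\varphi'\) is contained in a closed subvariety \(Y'\subset Y\) of dimension at most \(\delta\).

We next bound the index. Embed \(Y\) in a projective space with coordinates \(z_0,\dots,z_N\) such that \(z_0,\dots,z_\delta\) have no common zero on \(Y'\). Near \(Y'\), let
\[
\rho=\log\sum_{i\le N}|z_i|^2-\log\sum_{i\le\delta}|z_i|^2.
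\]
Its Levi form is positive definite on the kernel of the differential of the projection to \(\PP^\delta\). This kernel has codimension at most \(\delta\). Put \(\varphi''=\varphi'+\varepsilon'\chi\rho\), where the cutoff \(\chi\) equals \(1\) near the critical set of \(\varphi'\) and \(\varepsilon'>0\) is small. Near any critical point \(y\), the function \(\varphi''\) is the fibrewise minimum of
\[
\psi=|\mu-a|^2+\varepsilon|\kappa_i-a_i|^2+\varepsilon'\rho.
\]
Since \(d\mu\) is injective on vertical vectors, the Levi form of \(\psi\) at \(\sigma_a(y)\) is positive definite on a complex subspace of codimension at most \(\delta\).

Let \(R\subset T_yY\) be a real subspace on which the Hessian of \(\varphi''\) is negative semidefinite. Then the Hessian of \(\psi\) is negative semidefinite on \(R'=d\sigma_a(R)\), and hence so is the Levi form of \(\psi\) on \(R'\cap\sqrt{-1}R'\). This intersection has complex dimension at least \(\dim_{\mathbf R}R-D\), so \(\dim_{\mathbf R}R\le D+\delta\). Thus the Hessian of \(\varphi''\) at \(y\) has at least
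\[
2\dim Y-D-\delta=\dim Y-r-\delta+1
\]
positive eigenvalues. This property persists under a \(C^2\)-small compactly supported perturbation of \(\varphi''\) to a Morse function \(\varphi\).

For large \(c\), Morse theory for \(-\varphi\) shows that \(Y\) is obtained, up to homotopy, from \(Y_0\cup\{\varphi\ge c\}\) by attaching cells of dimension greater than \(\dim Y-r-\delta\). These sets form a fundamental system of neighbourhoods of \(Y_0\), and some neighbourhood of \(Y_0\) deformation retracts onto \(Y_0\). The result follows.
\end{proof}

\section{The fundamental group and the Lefschetz theorem}\label{sec:main}

We apply Proposition~\ref{prop:morse} to \(Y=B\), \(W=\Sym^dV\) and the bundle \eqref{eqn:E}, with \(M\) and \(\mu\) as in \eqref{eqn:M}. Here
\[
D=\dim M=3n+2d-1.
\]
The two contracting maps will be
\begin{alignat*}{2}
\lambda&\colon B\longrightarrow\PP(\textstyle\bigwedge^2V),&\qquad(\ell,q)&\longmapsto\ell,\\
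\tau&\colon B\longrightarrow\PP(\Sym^{d-1}V),&\qquad(\ell,q)&\longmapsto[q].
\end{alignat*}
For \(w\in W\), let \(\langle w\rangle\subset V\) be the smallest subspace with \(w\in\Sym^d\langle w\rangle\). We view the fibres of \(\mu\) as subsets of \(B\).

\begin{lem}\label{lem:fibres}
Let \(w\in A\).
\begin{enumerate}
\item If \(\dim\langle w\rangle\ge3\), then \(\mu^{-1}(w)\) is finite.
\item If \(\dim\langle w\rangle=2\), then \(\mu^{-1}(w)=\{U=\langle w\rangle\}\simeq\PP^{d-1}\), unless \(w=u^{d-1}v\). In that case \(\mu^{-1}(w)=\{U=\langle w\rangle\}\cup\{q=u^{d-1}\}\), and these two sets meet in one point.
\item If \(w=u^d\), then \(\mu^{-1}(w)=\{u\in U\}\), of dimension \(n+d-1\).
\end{enumerate}
\end{lem}
\begin{proof}
All \((\ell,q)\) with \(\langle w\rangle\subset U\) lie in the fibre. At any other point of the fibre, \(w=qv+p\) with \(v\notin U\) and \(p\in\Sym^dU\). Then \(w\) is a form in the three variables \(U\oplus\CC v\), of degree exactly one in \(v\), and \(\ell\) determines \([q]\).

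If \(\dim\langle w\rangle\le2\), the degree condition forces \(w=u^{d-1}v'\) and \([q]=[u^{d-1}]\), where \(u\) spans \(U\cap\langle w\rangle\) and \(v'\notin U\). Otherwise \(\langle w\rangle=U\oplus\CC v\), and \(U^\perp\) is a point of multiplicity \(d-1\) on the plane curve \(\{w=0\}\subset\PP(\langle w\rangle^\vee)\). If there were infinitely many such points, the curve would have a component of multiplicity at least \(d-1\). As \(d\ge3\), this gives \(w=u^{d-1}v'\), a contradiction.
\end{proof}

\begin{lem}\label{lem:differential}
The map \((\mu,\lambda)\) has defect zero, and \((\mu,\tau)\) has defect at most \(\max(0,n-2d+3)\). At a point with \(w\in\Sym^dU\), we have \(\dim\ker d\mu\le n+d-1\), unless \(w=u^d\) and \([q]=[u^{d-1}]\) for some \(u\).
\end{lem}
\begin{proof}
Choose a splitting \(V=U\oplus Q\), and write \(w=qv+p\) with \(v\in Q\) and \(p\in\Sym^dU\). A tangent vector to \(B\) is a pair \((\alpha,q')\), with \(\alpha\in\Hom(U,Q)\) and \(q'\in\Sym^{d-1}U/\CC q\). We let \(\alpha\) act on forms as a derivation. The kernel of \(d\mu\) is identified with the space of pairs for which \(\alpha(q)v+\alpha(p)+q'v\in E_{(\ell,q)}\). Separating by degree in \(Q\), this reads
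\begin{equation}\label{eqn:kernel}
\alpha(q)v=0,\qquad\alpha(p)+q'v\in qQ.
\end{equation}

The kernel of \(d\lambda\) is given by \(\alpha=0\). So \(d(\mu,\lambda)\) is injective except on the locus \(v=0\). This locus has codimension \(n\), and the kernel there has dimension \(d-1<n\).

The kernel of \(d\tau\) is given by \(q'=0\) and \(\alpha(q)=0\). If \(q\) is not a power, its two partial derivatives are independent, so \(\alpha=0\). If \(q=u^{d-1}\), then \(\alpha(u)=0\). Such an \(\alpha\ne0\) satisfies \eqref{eqn:kernel} exactly when \(p\in u^{d-1}U\). Hence \(d(\mu,\tau)\) is injective except on the locus \(\{q=u^{d-1},\ w\in u^{d-1}V\}\). This locus has codimension \((d-2)+(d-1)=2d-3\), and the kernel there has dimension \(n\).

Finally, if \(v=0\), the solutions of \eqref{eqn:kernel} form a space of dimension \(d-1+nc\), where \(c=\dim\{\xi\in U^\vee\mid\partial_\xi p\in\CC q\}\). If \(c=2\), the partial derivatives of \(p\) are both multiples of \(q\), so \(p=u^d\) and \([q]=[u^{d-1}]\).
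\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}(1)]
Let \(a\) be general. By Lemma~\ref{lem:centre}, each connected component \(C\) of \(C_a\) lies in a single fibre \(\mu^{-1}(w)\). We claim that \(C\) is contracted by \(\lambda\) or by \(\tau\). By Lemma~\ref{lem:fibres}, only two cases need attention.

Suppose that \(w=u^{d-1}v\) with \(v\notin\CC u\). As \(w\) varies, the points where the two components of \(\mu^{-1}(w)\) meet sweep out a locus \(P_1\subset M\) of dimension at most \(2n+2\). So \(P_1\) has codimension at least \(n+2d-3>n+d-1\), and Lemmas~\ref{lem:centre} and~\ref{lem:differential} give \(C_a\cap P_1=\varnothing\). Thus \(C\) lies in one of the two components. The first is contracted by \(\lambda\) and the second by \(\tau\).

Suppose that \(w=u^d\). The locus \(P_2\subset M\) where \(w\) is a power \(u^d\) and \([q]\ne[u^{d-1}]\) has dimension \((n+1)+(n+d-1)\), hence codimension \(n+d-1\). By the same two lemmas, \(C_a\cap P_2\) is finite. So either \(C\) is a point, or it lies in \(\{q=u^{d-1}\}\) and is contracted by \(\tau\).

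This proves the claim. Proposition~\ref{prop:morse} now applies with \(\delta=\max(0,n-2d+3)\), and \(\dim B-\operatorname{rk}E-\delta=\min(n-2,2d-5)\).
\end{proof}

For cubics this only shows that \(T\) is connected, and we use \(Z\) instead.

\begin{prop}\label{prop:Z}
For every cubic \(X\) of dimension \(n\ge3\), the pair \((\PP(V)\times\PP(V),Z)\) is \((n-2)\)-connected.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:morse} on \(\PP(V)\times\PP(V)\) to the subbundle of rank \(n+4\) with fibres
\[
(x\otimes y\otimes V)\oplus\CC x^3\oplus\CC y^3\subset V^{\otimes3}\oplus\Sym^3V\oplus\Sym^3V,
\]
and to the linear form \((G,g,g)\). At \(w=(x\otimes y\otimes v,\,sx^3,\,ty^3)\), the map \(\mu\) is an immersion unless \(v=0\) and \(st=0\). This locus has codimension \(n+3\), and the kernel there has dimension \(n+1\). So \(\mu\) has defect zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
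By Theorem~\ref{thm:lefschetz}(1), \(T\) is connected, and hence so is \(F_2(X)\). By \eqref{eqn:T-F}, it remains to compute \(\pi_1(T)\). If \(d\ge4\), then \((B,T)\) is \(2\)-connected and \(B\) is simply connected, so \(\pi_1(T)=1\).

Let \(d=3\). By Proposition~\ref{prop:Z}, \(Z\) is connected and simply connected. If \(X\) is smooth, Lemma~\ref{lem:gauss} shows that \(Z\) is the universal cover and that \(\pi_1(T)\simeq\ZZ/2\).

If \(X\) is singular, then \(\iota\) has a fixed point on \(Z\). The quotient of a simply connected variety by an involution with a fixed point is simply connected \cite{Armstrong}. The image \(\tau(T)\) consists of the \([xy]\) with \(([x],[y])\in Z\), so it is homeomorphic to \(Z/\iota\), provided that the fibres over squares are nonempty. The fibre of \(T\) over \([xy]\) is a point if \([x]\ne[y]\). Over \([x^2]\), with \([x]\) a singular point, it is the set of lines in \(X\) through \([x]\), namely
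\[
\{[y]\in\PP^n\mid G(x,y,y)=g(y)=0\},
\]
where \(\PP^n\) is a hyperplane missing \([x]\). If both equations vanish identically, this is \(\PP^n\). Otherwise we apply Proposition~\ref{prop:morse} to \(\OO_{\PP^n}(-2)\oplus\OO_{\PP^n}(-3)\), for which \(\mu\) is an immersion. As \(n\ge4\), the fibre is nonempty, connected and simply connected. Smale's theorem now gives \(\pi_1(T)\simeq\pi_1(Z/\iota)=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}(2)]
Let \(d=3\). The diagonal has real codimension \(2n+2\), so \(((\PP(V)\times\PP(V))\setminus\Delta,Z)\) is \((n-2)\)-connected by Proposition~\ref{prop:Z}. Taking the quotient by \(\iota\) gives the result.

Let \(d\ge4\). Then \(T\) is simply connected, and so is \(B\setminus\Sigma\), since \(\Sigma\) has codimension \(d-2\ge2\). By the relative Hurewicz theorem, it suffices to show that \(H_i(B\setminus\Sigma,T)=0\) for \(i\le n-2\). Let \(j\colon M^\circ\hookrightarrow M\) be the preimage of \(B\setminus\Sigma\). Lefschetz duality gives
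\[
H_i(B\setminus\Sigma,T)\simeq H^{2\dim B-i}(B\setminus T,\Sigma)\simeq H^{2\dim B-i}(M,j_!\ZZ).
\]
As \(2\dim B-(n-2)=D+1\), we must show that \(H^m(M,j_!\ZZ)=0\) for \(m>D\).

The stalk of \(R^e\mu_*j_!\ZZ\) at \(w\) is \(H^e_c(\mu^{-1}(w)\cap M^\circ,\ZZ)\). By Lemma~\ref{lem:fibres}, this sheaf vanishes for \(e>2(n+d-1)\), and its support has dimension at most
\[
D\ \text{ if }e=0,\qquad 2n+d\ \text{ if }0<e\le2(d-1),\qquad n+1\ \text{ if }e>2(d-1).
\]
Since \(d\le n\), in each case the dimension of the support is at most \(D-e\). A constructible sheaf on an affine variety has no cohomology above the dimension of its support \cite[Theorem~3.1.13]{Lazarsfeld}. The Leray spectral sequence for \(\mu\colon M\to A\) finishes the proof.
\end{proof}

\begin{rem}\label{rem:sharp}
For a smooth cubic threefold, \(F_2(X)\) is a curve \cite{CG}, and it has a connected \'etale double cover by Lemma~\ref{lem:gauss} and Proposition~\ref{prop:Z}. The fundamental group of a complex projective curve is a free product of a free group and orientable surface groups, so it is torsion-free. Hence \(\pi_1(F_2(X))\) is infinite.

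The term \(2d-5\) in Theorem~\ref{thm:lefschetz}(1) cannot be raised either: for smooth \(X\), the nonzero class \([\Sigma]\in H^{2d-4}(B)\) restricts to zero on \(T\).
\end{rem}

\section{Arbitrary characteristic}\label{sec:etale}

The constructions of Section~\ref{sec:preliminaries} make sense over \(\ZZ\) if we regard \(q\) as a nonzero linear form on \(\Sym^{d-1}(U^\vee)\). Powers are then replaced by evaluations at points of \(U\). Choose coordinates \(s,t,z_1,\dots,z_n\) with \(U=\{z=0\}\), and write
\[
g=g_0(s,t)+\sum_iz_iQ_i(s,t)+\sum_{i\le j}z_iz_jA_{ij}(s,t)+\cdots.
\]
Then \((\ell,q)\in T(X)\) means that \(g_0=0\) and \(q(Q_i)=0\) for all \(i\). As before, \(T(X)\to F_2(X)\) is surjective with projective spaces as fibres, and it is an isomorphism for a smooth cubic.

Let \(\Aff\) be the affine space over \(\ZZ\) of forms of degree \(d\), and let \(\cT\to\Aff\) be the universal family of the schemes \(T(X)\). The conditions above are \(n+d+1\) independent linear conditions on \(g\), so \(\cT\) is a vector bundle over \(B\). In particular it is smooth over \(\ZZ\), with irreducible fibres over \(\Spec\ZZ\).

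For \(d=3\), put \(\theta=q(s^2)q(t^2)-q(st)^2\). This is a section of the square of a line bundle, and it vanishes exactly when \(q\) is an evaluation. So it has no zeros on \(T(X)\) if \(X\) is smooth. Away from characteristic two, the Gauss cover is obtained by extracting a square root of \(-\theta\). In characteristic two, \(d\theta\) does not depend on the choice of local frames, up to a unit.

\begin{lem}\label{lem:smooth-point}
For every prime \(p\), the morphism \(\cT_{\FF_p}\to\Aff_{\FF_p}\) is generically smooth. If \(d=3\) and \(p=2\), then \(d\theta\) is nonzero in \(\Omega_{\cT/\Aff}\) at the generic point of \(\cT_{\FF_2}\).
\end{lem}
\begin{proof}
It suffices to exhibit one smooth point over \(\overline\FF_p\), at which \(d\theta\ne0\) in the second case. Choose \(q\) which is not an evaluation. This has two consequences.
\begin{itemize}
\item No \(0\ne\alpha\in U^\vee\) has \(q(\alpha\cdot-)=0\). Hence every linear form on \(U^\vee\) can be written \(\alpha\mapsto q(A\alpha)\), with \(A\) of degree \(d-2\).
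\item We have \(U^\vee\cdot\ker q=\Sym^d(U^\vee)\). Indeed, if \(f\ne0\) annihilates the left side, then \(f(s\cdot-)\) and \(f(t\cdot-)\) are multiples of \(q\). So \(f(\alpha\cdot-)=0\) for some \(\alpha\ne0\), and then \(f\) and \(q\) are evaluations.
\end{itemize}
Take \(g_0=0\), let \(Q_1,\dots,Q_{d-1}\) be a basis of \(\ker q\), and let \(Q_i=0\) for \(i\ge d\). Take \(A_{ii}=0\), and put \(A_{ji}=A_{ij}\). Deforming the line to \(z_i=\varepsilon\alpha_i(s,t)\) and \(q\) to \(q+\varepsilon q'\), the linearised equations of \(T(X)\) are
\[
\sum_i\alpha_iQ_i=0,\qquad q'(Q_i)+f_i(\alpha)=0,\quad\text{where }f_i(\alpha)=\sum_jq(A_{ij}\alpha_j).
\]
The first equation has full rank \(d+1\); let \(K\) be its space of solutions. The values \(q'(Q_i)\) for \(i<d\) are arbitrary. So the point is smooth if \(f_d,\dots,f_n\) are independent on \(K\).

Suppose that \(n>d\). Along the path \(d,d+1,\dots,n\), choose the \(A_{i,i+1}\) so that \(q(A_{i,i+1}\alpha)\) is alternately the coefficient of \(s\) and the coefficient of \(t\) in \(\alpha\). Set all other \(A_{ij}\) to zero. The forms \(f_d,\dots,f_n\) are then nonzero and involve disjoint sets of coefficients of \(\alpha_d,\dots,\alpha_n\). These coefficients are unconstrained on \(K\), so the forms are independent.

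Suppose that \(n=d\ge4\). As \(2(d-1)>d+1\), some \(\alpha\in K\) has \(\alpha_j\ne0\) for some \(j<d\). Choose \(A_{jn}\) with \(q(A_{jn}\alpha_j)\ne0\), and set the others to zero. Then \(f_n\ne0\) on \(K\).

Finally let \(d=3\) and \(p=2\). Take \(q(s^2)=q(t^2)=1\) and \(q(st)=0\), with \(Q_1=s^2+t^2\) and \(Q_2=st\). Then \(d\theta=q'(Q_1)\), and \(K=\{\alpha_1=\alpha_2=0\}\). Make the alternating choice along the longer path \(1,3,4,\dots,n\). Since \(n\ge4\), the forms \(f_1,f_3,\dots,f_n\) are nonzero on \(K\) and involve disjoint sets of coefficients, so they are independent. Hence the point is smooth, and the fibre has a tangent vector with \(q'(Q_1)\ne0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
Over algebraically closed fields of characteristic zero, the statement for \(T(X)\) follows from Theorem~\ref{thm:main} and \eqref{eqn:T-F}, by the Lefschetz principle and the Riemann existence theorem. We specialise using purity, in the manner of \cite[Expos\'e~X]{SGA1}.

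The scheme \(\cT\) is integral and proper over the normal scheme \(\Aff\), with connected geometric generic fibre. So all its geometric fibres are connected by Zariski's connectedness theorem, and hence \(F_2(X)\) is connected. Let \(R\) be the strict henselisation of \(\Aff\) at the geometric point given by \(X\). Finite \'etale covers of \(T(X)\) correspond to those of \(\cT_R\) \cite[Tags~0A48 and~0A49]{Stacks}. Let \(\cY\to\cT_R\) be a connected one. Then \(\cY\) is regular and integral, and \(R'=H^0(\cY,\OO_\cY)\) is a normal domain, finite over \(R\).

We claim that \(R'=R\). By the Zariski--Nagata purity theorem, it suffices to show that \(R'\) is \'etale over each prime \(\fp\subset R\) of height one.

Suppose that \(\fp\) has residue characteristic zero, and let \(R_1\) be the strict henselisation of \(R_\fp\). By the characteristic zero case applied to the closed fibre, each connected component of \(\cY_{R_1}\) is either \(\cT_{R_1}\) or its Gauss cover. Both have connected geometric generic fibre. Thus \(R'\otimes_RR_1\) is a product of copies of \(R_1\).

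Otherwise \(\fp=pR\) for a prime number \(p\). Let \(\fp'\subset R'\) lie over \(\fp\), and let \(y\) be a generic point of the fibre of \(\cY\) over \(\fp'\). By Lemma~\ref{lem:smooth-point}, \(\OO_{\cY,y}\) is a discrete valuation ring with uniformiser \(p\), whose residue field is separable over \(k(\fp)\). The same then holds for the intermediate discrete valuation ring \(R'_{\fp'}\). This proves the claim.

It follows that all geometric fibres of \(\cY\to\Spec R\) are connected. Looking at the generic fibre, we see that \(\cY\to\cT_R\) has degree one if \(d\ge4\), and degree at most two if \(d=3\). Assume that \(d=3\) and that the degree is two.

We show that \(X\) is smooth. The locus of singular cubics in \(\Aff\) is the image of a vector bundle over \(\PP^{n+1}_\ZZ\), so it is irreducible with generic point of characteristic zero. If \(X\) were singular, some point of \(\Spec R\) would therefore give a singular cubic \(X_1\) in characteristic zero. The fibre of \(\cY\) there would be a connected double cover of \(T(X_1)\), which is impossible.

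We show that \(\operatorname{char}k\ne2\). The geometric generic fibre of \(\cY\) is the Gauss cover. So the function field of \(\cY\) is obtained from that of \(\cT_R\) by adjoining \(\sqrt{c\theta}\), for some nonzero \(c\) in the fraction field of \(R\). Suppose that \(\operatorname{char}k=2\). The local ring of \(\cT_R\) at the generic point of the fibre over \(2R\) is a discrete valuation ring in which \(2\) is a uniformiser and \(\theta\) is a unit. As \(\cY\) is \'etale there, \(c\) has even valuation, and we may take it to be a unit. Moreover \(c\theta\) must be a square in the residue field, since otherwise the residue extension would be inseparable. Then \(d\theta=0\) relative to \(\Aff\), contradicting Lemma~\ref{lem:smooth-point}.

Conversely, if \(X\) is a smooth cubic and \(\operatorname{char}k\ne2\), the Gauss cover of \(\cT_R\) is \'etale. It is connected because its generic fibre is. So \(F_2(X)\simeq T(X)\) has \'etale fundamental group \(\ZZ/2\). In all other cases \(T(X)\) has trivial \'etale fundamental group. The same is then true of \(F_2(X)\), because \(T(X)\to F_2(X)\) is proper and surjective with geometrically connected fibres.
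\end{proof}

\section{Recovering a cubic from its second-type locus}\label{sec:torelli}

In this section \(X\) is a smooth complex cubic, \(S=F_2(X)\), and \(H\) is the Pl\"ucker class. The dimension statement in the next lemma is classical; see \cite[Section~2.2]{Huybrechts}. The tangent space computation is similar to those of Bricalli--Favale--Pirola \cite[Section~1]{BFP} for the correspondence \(G(x,y,-)=0\).

\begin{lem}\label{lem:reduced}
The scheme \(Z\) is a reduced complete intersection of dimension \(n-2\). In particular \(S\) is reduced.
\end{lem}
\begin{proof}
Let \(\widehat Z\subset(V\setminus0)\times(V\setminus0)\) be the cone over \(Z\). Each of its components has dimension at least \(n\). For \((x,y)\in\widehat Z\), let \(K\subset V\) be the common kernel of \(G(x,x,-)\) and \(G(y,y,-)\). It has dimension \(n\), as noted after \eqref{eqn:gauss}. A Zariski tangent vector \((x',y')\) satisfies \(G(x,x,x')=G(y,y,y')=0\) and
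\[
\Phi(x',y'):=G(x',y,-)+G(x,y',-)=0.
\]
Evaluating the last equation at \(x\) and at \(y\) shows that \((x',y')\in K\times K\).

The map \(\gamma\colon V\to V^\vee\), \(u\mapsto G(u,u,-)\), is finite because \(X\) is smooth. Since \(\gamma(x+y)=\gamma(x-y)\) on \(\widehat Z\), the map \((x,y)\mapsto\gamma(x+y)\) has finite fibres on \(\widehat Z\). It is therefore an immersion at a general point of each reduced irreducible component \(\widehat Z_0\). At such a point the composite
\[
T\widehat Z_0\longrightarrow K\longrightarrow V^\vee,\qquad(x',y')\longmapsto z=x'+y'\longmapsto G(z,x+y,-)=\Phi(z,z),
\]
is injective. As \(\dim\widehat Z_0\ge n=\dim K\), the first arrow is bijective and the second is injective. So \(\Phi\) has rank at least \(n\) on \(K\times K\), and the Zariski tangent space of \(\widehat Z\) has dimension at most \(n\). Thus \(Z\) is a generically smooth complete intersection, hence reduced.
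\end{proof}

\begin{lem}\label{lem:equations}
We have \(H^0(S,H)=\bigwedge^2V^\vee\), and every quadric in \(\PP(\bigwedge^2V)\) containing \(S\) contains \(\Gr(2,V)\). The only cubic containing all the lines parametrised by \(S\) is \(X\).
\end{lem}
\begin{proof}
The \(i\)-th term \(\mathcal K_i\) of the Koszul resolution of \(\OO_Z\), for \(0\le i\le n+4\), is a sum of line bundles
\[
\OO(-j-3e_1,-j-3e_2),\qquad j+e_1+e_2=i,\quad e_1,e_2\in\{0,1\}.
\]
A line bundle on \(\PP^{n+1}\times\PP^{n+1}\) has higher cohomology only in degrees \(n+1\) and \(2n+2\). In degree \(n+1\), this requires one of the two twists to be nonnegative. Also \(2n+2>n+4\).

For \(i=n+2\) we have \(j\ge n\ge4\). So \(H^{i-1}(\mathcal K_i(a,b))=0\) for all \(i\ge2\) if \(a,b\le3\). In these bidegrees, every form vanishing on \(Z\) is thus a combination of the defining equations. For \(i=n+1\) we have \(j\ge3\). So \(H^i(\mathcal K_i(1,1))=0\) for all \(i\ge1\), and
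\[
H^0(Z,\OO(1,1))=(V^\vee\otimes V^\vee)/J,
\]
where \(J\) is spanned by the symmetric forms \(G_i=G(-,-,v_i)\), for a basis \((v_i)\) of \(V\). The Pl\"ucker coordinates pull back to the skew forms. Hence \(H^0(S,H)\) is the skew part of this space, which is \(\bigwedge^2V^\vee\).

Let \(P\) be a quadric containing \(S\). Then \(P(x\wedge y)=\sum_iG_i(x,y)b_i(x,y)\) for some bilinear forms \(b_i\). The left side is symmetric in \(x\) and \(y\), so we may take the \(b_i\) symmetric. Putting \(y=x\) gives \(\sum_iG_i(x,x)b_i(x,x)=0\). The quadrics \(G_i(x,x)\) form a regular sequence, since \(X\) is smooth. Therefore \(b_i=\sum_jc_{ij}G_j\) for a skew-symmetric matrix \((c_{ij})\), and \(P(x\wedge y)=0\) identically.

Finally, a cubic form vanishing on all the lines of \(S\) gives a form of bidegree \((3,0)\) vanishing on the reduced scheme \(Z\). It is therefore a multiple of \(g\).
\end{proof}

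\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Reducedness is Lemma~\ref{lem:reduced}. As \(S\) is reduced, connected and projective, Kummer theory and Theorem~\ref{thm:main} show that the torsion subgroup of \(\Pic(S)\) is \(\Hom(\pi_1(S),\CC^*)\simeq\ZZ/2\). Let \(\zeta\) be the class of \(\OO_B(1)\). The discriminant of \(q\) trivialises \(2(\zeta-H)\) on \(S\), and the associated double cover is the connected scheme \(Z\). So \(\eta=\zeta-H\) generates the torsion subgroup.

We have \(K_B=(1-n)H-3\zeta\) and \(\det E^\vee=5H+n\zeta\). Since \(S\simeq T\) has the expected dimension, adjunction gives
\[
\omega_S=(6-n)H+(n-3)\zeta=3H+(n-3)\eta.
\]

Let \(f\colon S\to S'=F_2(X')\) be an isomorphism, where \(X'\subset\PP(V')\). Then \(f^*\omega_{S'}=\omega_S\) and \(f^*\eta'=\eta\). So \(f^*H'-H\) is \(3\)-torsion, and hence zero. By Lemma~\ref{lem:equations}, \(f\) extends uniquely to a projective isomorphism \(\PP(\bigwedge^2V)\simeq\PP(\bigwedge^2V')\). Each Grassmannian is cut out by quadrics, so by the same lemma it is the intersection of the quadrics containing the second-type locus. The extension therefore maps \(\Gr(2,V)\) onto \(\Gr(2,V')\).

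As \(\dim V>4\), Chow's theorem \cite{Chow} says that this isomorphism of Grassmannians is induced by a unique projective isomorphism \(\PP(V)\simeq\PP(V')\). The preimage of \(X'\) is a cubic containing all the lines of \(S\), so it equals \(X\) by Lemma~\ref{lem:equations}.
\end{proof}

\end{document}
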